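\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The matrix-valued Gowers hierarchy does not collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jamneshan and Thom showed that on a finite perfect group of bounded commutator width, a matrix-valued function whose Gowers norm $\|f\|_{U^k}$ is close to $1$ is close to a representation, uniformly in the size of the matrices. They asked whether this collapse of higher-order Fourier analysis persists in the $1\%$ regime for suitable classes of groups.

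We show that it does not, for any class of groups of unbounded order. Every finite group $G$ carries a unitary-valued function with $\|f\|_{U^3}^8\ge 1/2$ and $\|f\|_{U^2}^4\le 2/|G|$, and on quasirandom groups the hierarchy is strict at every level. The constant $1/2$ is an exact threshold: on a $D$-quasirandom group, every function bounded by $1$ obeys $\|f\|_{U^3}^8\le \frac12+\frac12\|f\|_{U^2}^4+\frac1{2D}$. We also show that collapse holds for matrices of size $o(D)$ and fails for matrices of size $O(D^4)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The matrix-valued Gowers norms}

This paper asks whether a matrix-valued function on a finite group that has a large Gowers norm must resemble a representation. We start with the notation needed to make the question precise.

Throughout, $G$ is a non-trivial finite group and $\E$ denotes a uniform average. Representations are unitary and finite-dimensional. On the algebra $M_n$ of complex $n\times n$ matrices we use the normalised trace $\tau=\frac1n\Tr$, the norm $\|A\|_2=\tau(A^*A)^{1/2}$, and the operator norm $\|A\|$. A function $f:G\to M_n$ is \emph{contractive} if $\|f(x)\|\le1$ for all $x$. Products, adjoints, direct sums and tensor products of functions are taken pointwise. In particular $f^*(x)=f(x)^*$, so the adjoint of a representation is an anti-homomorphism.

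\begin{definition}[Matrix-valued Gowers norms \cite{gh,jt}]\label{def-norm}
For $f:G\to M_n$ and $h\in G$, put $\Delta_hf(x):=f(hx)f(x)^*$. For $k\ge1$, put
$$N_k(f)=\|f\|_{U^k}^{2^k}:=\E_{x,h_1,\dots,h_k\in G}\,\tau\big(\Delta_{h_1}\cdots\Delta_{h_k}f(x)\big).$$
\end{definition}

It is more convenient to work with the powers $N_k$. They obey the recursion
\begin{equation}\label{rec}
N_1(f)=\|\E_xf(x)\|_2^2,\qquad N_{k+1}(f)=\E_hN_k(\Delta_hf),
\end{equation}
so they lie in $[0,1]$ when $f$ is contractive. The word ``norm'' is used only by tradition; see Remark \ref{notnorm}.

\begin{example}
If $\sigma$ is a representation, then $\Delta_h\sigma$ is the constant $\sigma(h)$. Hence $N_k(\sigma)=1$ for every $k\ge2$.
\end{example}

For $k=2$ there is a converse, due to Gowers and Hatami \cite{gh}. We use it in a form close to that of De Chiffre, Ozawa and Thom \cite{dot}. Define the \emph{correlation of $f$ with representations} by
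$$\cor(f):=\sup\big|\E_x\tau\big(f(x)^*A\sigma(x)B\big)\big|.$$
The supremum is over representations $\sigma$ of any dimension $m$, and over $n\times m$ matrices $A$ and $m\times n$ matrices $B$ of operator norm at most $1$. Then
\begin{equation}\label{u2inv}
N_2(f)\le\cor(f)\le N_2(f)^{1/4}
\end{equation}
for all contractive $f$. A short proof is included in Section \ref{sec-basic}.

\subsection{Failure of collapse}

For scalar functions on abelian groups, the near-extremisers of $N_k$ are close to polynomial phases of degree at most $k-1$ \cite{akklr,et}, and these form a genuine hierarchy as $k$ increases. Jamneshan and Thom \cite{jt} found that perfect groups behave very differently. On a perfect group every polynomial map, in the sense of Leibman \cite{leibman}, is a homomorphism times a constant. If the group also has bounded commutator width, they proved that a contractive $f$ with $N_k(f)\ge1-\eps$ is close to a map of this form, with bounds independent of $G$ and $n$. Thus in the $99\%$ regime the hierarchy collapses to its linear level.

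At the end of \cite[\S1]{jt} they ask whether a similar collapse persists in the $1\%$ regime for suitable classes of groups. We formalise this as follows.

\begin{definition}[Collapse]
Let $k\ge3$. A class $\mathcal G$ of finite groups has \emph{collapse at order $k$} if for every $\delta>0$ there is $c>0$ with the following property. For all $G\in\mathcal G$, all $n$, and all contractive $f:G\to M_n$ with $N_k(f)\ge\delta$, one has $\cor(f)\ge c$.
\end{definition}

The natural candidates are the quasirandom groups of Gowers \cite{gowers}. Write $D(G)$ for the least dimension of a non-trivial irreducible representation of $G$. Thus $D(G)\ge2$ exactly when $G$ is perfect, and $D(G)\to\infty$ along the non-abelian finite simple groups. Our first theorem answers the question in the negative, for these and for all other large groups.

\begin{theorem}[No collapse]\label{nocollapse}
On every finite group $G$ there is a function $f:G\to\U(n)$, equal to a product of two representations, such that
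$$N_2(f)\le\frac2{|G|}\qquad\text{and}\qquad N_k(f)\ge\frac12\quad\text{for all }k\ge3.$$
Consequently, for each $k\ge3$, a class of finite groups has collapse at order $k$ if and only if the orders of its members are bounded.
\end{theorem}

When $G$ is perfect and large, this $f$ correlates with no polynomial map of any degree. So polynomial maps cannot be the only obstructions in a $1\%$ inverse theorem. Nor does the hierarchy stop at some later level.

\begin{theorem}[Strictness at every level]\label{strict}
Let $k\ge3$ and $D=D(G)$. There is a function $f:G\to\U(n)$ such that
$$N_k(f)\ge2^{2-k}-\frac1{|G|}\qquad\text{and}\qquad N_l(f)\le\frac kD\quad\text{for all }2\le l<k.$$
\end{theorem}

These two results are proved in Sections \ref{sec-nocollapse} and \ref{sec-strict}. The mechanism is a linear order. We take a long increasing chain of representations $\Phi_1,\Phi_2,\dots$, in which $\Phi_j\Phi_i^*$ is again a representation whenever $j\ge i$, and we let a permutation representation of $G$ shuffle the indices. A derivative then compares two random members of the chain. They are almost never equal, which makes $N_2$ small. Half of the time they come in the right order, which makes $N_3$ large.

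\subsection{Threshold behaviour on quasirandom groups}

The loss of one half in this construction cannot be avoided.

\begin{theorem}[Halving inequality]\label{halving}
Let $D=D(G)$, let $f:G\to M_n$ be contractive, and let $k\ge2$. Then
$$1-N_{k+1}(f)\ \ge\ \frac12\Big(1-\frac1D\Big)\big(1-N_k(f)\big).$$
\end{theorem}

\begin{corollary}[Collapse above a threshold]\label{threshold}
Under the same hypotheses, for every $k\ge3$,
\begin{equation}\label{thr}
N_k(f)\le\big(1-2^{2-k}\big)\Big(1+\frac1D\Big)+2^{2-k}N_2(f).
\end{equation}
In particular, if $N_3(f)\ge\frac12+\eta$, then $\cor(f)\ge2\eta-\frac1D$.
\end{corollary}

By Theorem \ref{nocollapse}, the constant $\frac12$ in the last statement cannot be lowered on any sequence of groups of unbounded order. In fact we can describe all limiting values of the pair $(N_2,N_3)$.

\begin{theorem}[Joint range of $U^2$ and $U^3$]\label{range}
Let $G_1,G_2,\dots$ be finite groups with $D(G_j)\to\infty$. A pair $(a,b)\in[0,1]^2$ is the limit of $(N_2(f_j),N_3(f_j))$ for some contractive $f_j:G_j\to M_{n_j}$ if and only if
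$$a^2\le b\le\frac{1+a}2.$$
\end{theorem}

The proofs occupy Sections \ref{sec-anti} and \ref{sec-threshold}. As in \cite{akklr,et}, we apply a lower-order statement to the derivatives of $f$. Here the statement is that a function cannot look both like a representation and like the adjoint of one, except through its mean. This is a quantitative form of a fact used in \cite[\S2]{jt}: if a homomorphism and its pointwise inverse are both homomorphisms, then the image is abelian.

\subsection{The role of the dimension}

The functions in Theorem \ref{nocollapse} take values in very large matrices. Some growth is necessary, but polynomial growth in $D(G)$ is enough.

\begin{theorem}[Collapse and dimension]\label{dimension}
Let $D=D(G)\ge2$.
\begin{enumerate}
\item Every contractive $f:G\to M_n$ obeys $N_k(f)\le N_1(f)+(k-1)n/D$ for all $k\ge1$.
\item If $G$ has a proper subgroup of index $m$, then there is $f:G\to\U(mD^2)$ with $N_2(f)\le3/D$ and $N_k(f)\ge2/9$ for all $k\ge3$.
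\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec-dim}. Nikolov and Pyber \cite{np} showed that a group with $D=D(G)\ge2$ has a proper subgroup of index at most $CD^2$, where $C$ is absolute. So the dimension in (2) can always be taken to be $O(D^4)$. For the alternating groups $A_m$ with $m\ge6$ it is $m(m-1)^2$. This bound on the index is the only non-elementary result we quote, and none of the theorems above depends on it.

Several questions remain. For $k\ge4$ we have not found the exact value of $N_k$ above which correlation with a representation is forced on quasirandom groups. Our results place it between $\frac12$ and $1-2^{2-k}$. We do not know the power of $D$ at which collapse first fails. We also have no classification of the functions with large $N_3$ below the threshold.

\section{Basic properties of the norms}\label{sec-basic}

\begin{lemma}[Symmetries]\label{sym}
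Let $k\ge1$, $f:G\to M_n$ and $f':G\to M_{n'}$.
\begin{enumerate}
\item[(a)] $N_k(ufv)=N_k(f)$ for all constant unitaries $u,v$.
\item[(b)] For $a\in G$, the translate $x\mapsto f(ax)$ has the same $N_k$ as $f$.
\item[(c)] $(n+n')N_k(f\oplus f')=nN_k(f)+n'N_k(f')$.
\item[(d)] If $\sigma$ is a representation and $k\ge2$, then $N_k(\sigma\otimes f)=N_k(f)$.
\item[(e)] $\E_hN_k\big((\Delta_hf)^*\big)=N_{k+1}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear for $k=1$. They follow for all $k$ from \eqref{rec} and the identities
$$\Delta_h(ufv)=u(\Delta_hf)u^*,\qquad \Delta_h\big[f(a\,\cdot)\big](x)=(\Delta_{aha^{-1}}f)(ax).$$
Part (c) is immediate from the definition. For (d), note that $\Delta_h(\sigma\otimes f)=\sigma(h)\otimes\Delta_hf$, and apply (a), (c) and \eqref{rec}. For (e), note that $(\Delta_hf)^*(x)=(\Delta_{h^{-1}}f)(hx)$, and apply (b) and \eqref{rec}.
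\end{proof}

We need two formulae for $N_2$:
\begin{equation}\label{twoforms}
N_2(f)=\E_h\big\|\E_xf(hx)f(x)^*\big\|_2^2=\E_b\big\|\E_yf(y)^*f(yb)\big\|_2^2.
\end{equation}
The first is \eqref{rec}. The last expression expands to $\E_{b,y,z}\tau\big(f(yb)f(zb)^*f(z)f(y)^*\big)$, and the substitution $y=hz$, $x=zb$ turns this into the expansion of the middle one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mono}
N_1(f)=\E_h\tau\big(\E_xf(hx)f(x)^*\big)\le N_2(f)^{1/2}.
\end{equation}

\begin{proof}[Proof of \eqref{u2inv}]
Put $\psi(y):=\E_zf(z)^*f(zy)$, which is contractive. Give $L^2(G;\C^n)$ the normalised inner product, and define
$$(B\xi)(y):=\psi(y)\xi,\qquad(\sigma(x)F)(y):=F(yx),\qquad AF:=\E_yf(y^{-1})F(y).$$
Then $A$ and $B$ are contractions, $\sigma$ is a representation, and $A\sigma(x)B=\E_yf(xy^{-1})\psi(y)$. Since $\E_xf(x)^*f(xy^{-1})=\psi(y)^*$, we get
$$\E_x\tau\big(f(x)^*A\sigma(x)B\big)=\E_y\|\psi(y)\|_2^2=N_2(f).$$
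This is the lower bound.

Now let $A,\sigma,B$ be any data admitted in the definition of $\cor(f)$, and put $Y:=\E_x\sigma(x)Bf(x)^*$. The corresponding correlation is $|\tau(AY)|\le\tau(Y^*Y)^{1/2}$. Moreover
$$\tau(Y^*Y)=\E_b\tau\big(B^*\sigma(b)B\,\psi(b)^*\big)\le\E_b\|\psi(b)\|_2\le N_2(f)^{1/2}.$$
This is the upper bound.
\end{proof}

\section{Failure of collapse on large groups}\label{sec-nocollapse}

All of our examples come from one construction. Let $\Omega$ be a transitive $G$-set, and let $\lambda$ be the permutation representation on $\C^\Omega$, so that $\lambda(x)e_v=e_{xv}$. Given functions $\Phi_v:G\to\U(r)$ for $v\in\Omega$, define their \emph{twisted sum} $f:G\to\U(|\Omega|r)$ by
\begin{equation}\label{twist}
f(x):=\Big(\bigoplus_{v\in\Omega}\Phi_v(x)\Big)\big(\lambda(x)\otimes1\big).
\end{equation}
Explicitly, $f(x)(e_u\otimes\xi)=e_{xu}\otimes\Phi_{xu}(x)\xi$.

\begin{lemma}[Norms of a twisted sum]\label{twisted}
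Put $\Theta_{h,v}(x):=\Phi_{hv}(hx)\Phi_v(x)^*$. Then for every $l\ge1$,
$$N_{l+1}(f)=\E_{h\in G,\,v\in\Omega}\,N_l(\Theta_{h,v}).$$
In this average the pair $(v,hv)$ is uniformly distributed on $\Omega^2$.
\end{lemma}

\begin{proof}
The operator $f(x)^*$ sends $e_v\otimes\xi$ to $e_{x^{-1}v}\otimes\Phi_v(x)^*\xi$. The operator $f(hx)$ sends this vector to $e_{hv}\otimes\Theta_{h,v}(x)\xi$. Hence
$$\Delta_hf=(\lambda(h)\otimes1)\bigoplus_v\Theta_{h,v}.$$
The formula now follows from \eqref{rec} and Lemma \ref{sym}(a),(c). The last claim holds by transitivity.
\end{proof}

From now on $M:=|G|$, and $\rho$ is the regular representation, so that $\tau(\rho(x))=1_{x=1}$. For any contractive $\phi$ we have
\begin{equation}\label{n1small}
N_1(\rho\otimes\phi)\le\frac1M,\qquad N_1(\rho^*\otimes\phi)\le\frac1M.
\end{equation}
Indeed, $\Delta_h\rho(x)=\rho(h)$ and $\Delta_h\rho^*(x)=\rho(x^{-1}h^{-1}x)$ have trace zero unless $h=1$.

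\begin{proof}[Proof of Theorem \ref{nocollapse}]
Take $\Omega=G$ with the left translation action, and label its points $1,\dots,M$ in any way. Put
$$\Phi_j:=\rho^{\otimes j}\otimes1^{\otimes(M-j)},$$
where $1$ is the $M\times M$ identity matrix. Each $\Phi_j$ is a representation, so the twisted sum $f$ is a product of two representations.

Let $i$ and $j$ be the labels of $v$ and $hv$. Then $\Theta_{h,v}=\Phi_j(h)\,\Phi_j\Phi_i^*$. If $j\ge i$, then $\Phi_j\Phi_i^*$ equals $\rho$ in the tensor positions $i+1,\dots,j$ and the identity elsewhere. It is therefore a representation, and $N_l(\Theta_{h,v})=1$ for all $l\ge2$. Since $j\ge i$ with probability more than $\frac12$, Lemma \ref{twisted} gives $N_k(f)\ge\frac12$ for all $k\ge3$.

If $j\ne i$, then $\Phi_j\Phi_i^*$ has $\rho$ or $\rho^*$ as a tensor factor, so $N_1(\Theta_{h,v})\le1/M$ by \eqref{n1small}. The event $j=i$ has probability $1/M$. Hence $N_2(f)\le2/M$.

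By \eqref{u2inv} we have $\cor(f)\le(2/M)^{1/4}$, so no class of unbounded order has collapse. For the converse, let $g$ be contractive and put $s:=\E_x\|g(x)\|_2^2$. Then $N_k(g)\le s^{1/2}$, while the term $h=1$ of \eqref{twoforms} gives $N_2(g)\ge s^2/M$. Thus $\cor(g)\ge N_k(g)^4/M$, and every class of bounded order has collapse.
\end{proof}

\section{Strictness of the hierarchy on quasirandom groups}\label{sec-strict}

Write $D=D(G)$. A proper subgroup of $G$ has index greater than $D$, because the permutation representation on its cosets contains a non-trivial irreducible constituent as well as the trivial one. Also $M\ge1+D^2\ge2D$.

We first extend the second bound in \eqref{n1small} to all orders.

\begin{lemma}[Anti-homomorphisms are uniform]\label{antiunif}
For every contractive $\phi$ and every $l\ge1$, one has $N_l(\rho^*\otimes\phi)\le l/D$.
\end{lemma}

\begin{proof}
We may assume $D\ge2$. For fixed $c\in G$, the derivative $\Delta_h$ of the function $x\mapsto\rho(x^{-1}cx)$ is $x\mapsto\rho(x^{-1}c'x)$, where $c'=h^{-1}chc^{-1}$. So an $l$-fold derivative of $\rho^*$ in random directions has the form $\rho(x^{-1}c_lx)$. Here $c_1$ is uniform, and $c_{l+1}=h^{-1}c_lhc_l^{-1}$ with $h$ uniform and independent of $c_l$. Taking traces gives
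$$N_l(\rho^*\otimes\phi)\le p_l(G):=\Prob(c_l=1).$$

We have $p_1(G)=1/M\le1/D$. If $c_l$ is not central, its centraliser is a proper subgroup, and so contains $h$ with probability less than $1/D$. Therefore
$$p_{l+1}(G)\le p_l\big(G/Z(G)\big)+\frac1D.$$
The group $G/Z(G)$ is non-trivial because $G$ is not abelian, and $D(G/Z(G))\ge D$. The claim follows by induction on $l$, for all groups simultaneously.
\end{proof}

Call $f:G\to\U(n)$ \emph{admissible} if there is a representation $\beta:G\to\U(n)$ such that $\alpha:=\beta f^*$ is also a representation. The following step shifts the norms of an admissible function up by one level.

\begin{proposition}[Raising the level]\label{raise}
For every admissible $f$ there is an admissible $f^+$ such that $N_2(f^+)\le2/M$ and, for all $l\ge2$,
$$\frac{M-1}{2M}N_l(f)\ \le\ N_{l+1}(f^+)\ \le\ \frac12N_l(f)+\frac1M+\frac l{2D}.$$
\end{proposition}

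\begin{proof}
Again take $\Omega=G$, labelled by $1,\dots,M$. Let $f^+$ be the twisted sum of the functions
$$\Phi_j:=\big(\beta^{\otimes(j-1)}\otimes f\otimes1^{\otimes(M-j)}\big)\otimes\big(\rho^{\otimes j}\otimes1^{\otimes(M-j)}\big).$$
The identity matrices have size $n$ in the first bracket and size $M$ in the second.

Put $\Gamma:=\beta^{\otimes M}\otimes\rho^{\otimes M}$ and $\beta^+:=\lambda\otimes\Gamma$. By \eqref{twist}, $\beta^+(f^+)^*=\bigoplus_j\Gamma\Phi_j^*$. Each summand
$$\Gamma\Phi_j^*=\big(1^{\otimes(j-1)}\otimes\alpha\otimes\beta^{\otimes(M-j)}\big)\otimes\big(1^{\otimes j}\otimes\rho^{\otimes(M-j)}\big)$$
is a representation. So $f^+$ is admissible.

Let $i$ and $j$ be the labels of $v$ and $hv$. We estimate $N_l(\Theta_{h,v})$ in three cases. Tensor factors may be permuted freely, by Lemma \ref{sym}(a).

Suppose $j>i$. In the first bracket, the tensor factors of $\Theta_{h,v}(x)$ are:
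\begin{itemize}
\item $\beta(h)$ in the positions before $i$;
\item $\beta(hx)f(x)^*=\beta(h)\alpha(x)$ in position $i$;
\item $\beta(h)\beta(x)$ in the positions strictly between $i$ and $j$;
\item $f(hx)$ in position $j$, and the identity after that.
\end{itemize}
The second bracket contributes a constant unitary times a representation having $\rho$ as a tensor factor. Up to constant unitaries, then, $\Theta_{h,v}(x)$ is $\sigma(x)\otimes f(hx)$, where $\sigma$ is a representation with $\rho$ as a tensor factor. Lemma \ref{sym} gives $N_l(\Theta_{h,v})=N_l(f)$ for $l\ge2$, and \eqref{n1small} gives $N_1(\Theta_{h,v})\le1/M$.

Suppose $j<i$. Then position $i$ of the second bracket is $\rho^*$, so $\Theta_{h,v}$ has the form $\rho^*\otimes\phi$ with $\phi$ unitary-valued. Hence $N_l(\Theta_{h,v})\le l/D$ by Lemma \ref{antiunif}, and $N_1(\Theta_{h,v})\le1/M$ by \eqref{n1small}.

If $j=i$, we use only $0\le N_l(\Theta_{h,v})\le1$.

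The three cases have probabilities $\frac{M-1}{2M}$, $\frac{M-1}{2M}$ and $\frac1M$. Lemma \ref{twisted} now gives all the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Let $f_2$ be the scalar constant $1$, which is admissible, and put $f_{k+1}:=f_k^+$. Then
$$N_k(f_k)\ge2^{2-k}\Big(1-\frac1M\Big)^{k-2}\ge2^{2-k}-\frac1M.$$
For $k\ge3$, let $e_k$ be the maximum of $N_l(f_k)$ over $2\le l<k$. We have $e_3\le2/M\le3/D$. If $e_k\le k/D$, then Proposition \ref{raise} and the bound $M\ge2D$ give
$$e_{k+1}\le\max\Big(\frac2M,\ \frac k{2D}+\frac1{2D}+\frac{k-1}{2D}\Big)\le\frac kD.$$
So $e_k\le k/D$ for all $k\ge3$, and $f=f_k$ has the required properties.
\end{proof}

\begin{remark}\label{notnorm}
The introduction of \cite{jt} states that $\|\cdot\|_{U^k}$ is a norm. With Definition \ref{def-norm}, the triangle inequality can fail for $k=3$. Let $f=\frac14+\rho^*$. Then
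$$\Delta_hf(x)=\tfrac1{16}+\tfrac14\rho(x)+\tfrac14\rho(x^{-1}h^{-1})+\rho(x^{-1}h^{-1}x).$$
Every term in the expansion of $N_2(\Delta_hf)$ is non-negative, since $\rho$ has non-negative character. Keeping only the term that comes from $\frac14\rho(x)$ gives $N_2(\Delta_hf)\ge4^{-4}$, and so $\|f\|_{U^3}\ge\frac12$. On the other hand, Lemma \ref{antiunif} gives
$$\|\tfrac14\|_{U^3}+\|\rho^*\|_{U^3}\le\tfrac14+(3/D)^{1/8},$$
which is smaller than $\frac12$ when $D$ is large. None of our arguments uses a triangle inequality for these quantities.
\end{remark}

\section{Representations versus their adjoints}\label{sec-anti}

The upper bounds in this paper rest on the following estimate.

\begin{proposition}\label{hand}
Let $D=D(G)$, and let $g:G\to M_n$ be contractive. Then
\begin{equation}\label{hand1}
N_2(g)+N_2(g^*)\le1+\frac1D+\Big(1-\frac1D\Big)N_1(g)
\end{equation}
and
\begin{equation}\label{hand2}
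N_2(g)\le N_1(g)+\frac nD.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal H=M_n\otimes L^2(G)$ be the space of functions $G\to M_n$, with inner product $\langle\phi,\psi\rangle=\E_x\tau(\psi(x)^*\phi(x))$ and norm $\|\cdot\|_{\mathcal H}$. Define operators on $\mathcal H$ by
$$S\phi(x):=\E_h\,g(h)\,\phi(h^{-1}x),\qquad T\phi(x):=\E_h\,\phi(h^{-1}x)\,g(h).$$
Both are averages of contractions, so $\|S\|,\|T\|\le1$. Their adjoints satisfy
$$S^*g(y)=\E_hg(h)^*g(hy),\qquad T^*g(y)=\E_hg(hy)g(h)^*.$$
Applying the second formula in \eqref{twoforms} to $g$ and to $g^*$, we obtain
\begin{equation}\label{st}
N_2(g)=\|S^*g\|_{\mathcal H}^2,\qquad N_2(g^*)=\|T^*g\|_{\mathcal H}^2.
\end{equation}

Write $L^2(G)$ as an orthogonal direct sum of subspaces $V$ that are irreducible under left translation. One of them consists of the constants, and all the others have dimension at least $D$. Each $M_n\otimes V$ is invariant under $S$, $T$ and their adjoints.

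Fix $V$, of dimension $d$. Choose an orthonormal basis of $V$, and let $\pi(h)=(\pi_{ij}(h))$ be the matrix of left translation by $h$. Put
$$X_{ij}:=\E_h\pi_{ij}(h)g(h)\in M_n.$$
Identify $M_n\otimes V$ with the space of tuples $\xi=(\xi_1,\dots,\xi_d)$ of matrices. Then
$$(S\xi)_i=\sum_jX_{ij}\xi_j,\qquad(T\eta)_i=\sum_k\eta_kX_{ik}.$$

The functions $\sqrt d\,\pi_{ij}$ are orthonormal in $L^2(G)$, and so are their conjugates. Apply Bessel's inequality to the vector-valued functions $h\mapsto g(h)u$ and $h\mapsto g(h)^*u$, for $u\in\C^n$. Since $g$ is contractive, this gives the operator inequalities
\begin{equation}\label{bessel}
\sum_{i,j}X_{ij}^*X_{ij}\le\frac1dI,\qquad\sum_{i,j}X_{ij}X_{ij}^*\le\frac1dI.
\end{equation}

Now we use the fact that $S$ multiplies on the left and $T$ on the right. By cyclicity of the trace,
$$\langle S\xi,T\eta\rangle=\sum_{i,j,k}\tau\big(X_{ik}^*\eta_k^*X_{ij}\xi_j\big)=\sum_{i,j,k}\tau\big((\eta_k^*X_{ij})(\xi_jX_{ik}^*)\big).$$
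By the Cauchy--Schwarz inequality and \eqref{bessel},
$$|\langle S\xi,T\eta\rangle|\le\Big(\sum_{i,j,k}\|\eta_k^*X_{ij}\|_2^2\Big)^{1/2}\Big(\sum_{i,j,k}\|\xi_jX_{ik}^*\|_2^2\Big)^{1/2}\le\frac1d\|\xi\|_{\mathcal H}\|\eta\|_{\mathcal H}.$$
It follows that
$$\|S\xi+T\eta\|_{\mathcal H}^2\le\Big(1+\frac1d\Big)\big(\|\xi\|_{\mathcal H}^2+\|\eta\|_{\mathcal H}^2\big).$$
Passing to the adjoint of the map $(\xi,\eta)\mapsto S\xi+T\eta$, we conclude that
\begin{equation}\label{onV}
\|S^*\phi\|_{\mathcal H}^2+\|T^*\phi\|_{\mathcal H}^2\le\Big(1+\frac1d\Big)\|\phi\|_{\mathcal H}^2\qquad\text{for all }\phi\in M_n\otimes V.
\end{equation}

The constant component of $g$ has squared norm $N_1(g)$. The squared norms of the other components sum to at most $1-N_1(g)$. Summing \eqref{onV} over the components and using \eqref{st}, we get
$$N_2(g)+N_2(g^*)\le2N_1(g)+\Big(1+\frac1D\Big)\big(1-N_1(g)\big),$$
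which is \eqref{hand1}.

Finally, on $M_n\otimes V$ the operator $S$ is left multiplication by the block matrix $X=(X_{ij})$. By \eqref{bessel},
$$\|X\|^2\le\Tr(XX^*)=\sum_{i,j}\Tr(X_{ij}X_{ij}^*)\le\frac nd.$$
Use this bound on the non-constant components of $g$, and the bound $\|S\|\le1$ on the constant component. Then \eqref{st} gives \eqref{hand2}.
\end{proof}

\begin{remark}
The bound on $\langle S\xi,T\eta\rangle$ extends a standard fact from quantum information theory. If a $d$-dimensional system is paired with each of two others, the projections onto the two maximally entangled states have a product of norm $1/d$. The same factor $1/d$ appears in the formula for $\E_h\pi(h)\otimes\pi(h^{-1})$, which Austin \cite{austin} used to count corners in quasirandom groups.
\end{remark}

\section{The threshold on quasirandom groups}\label{sec-threshold}

\begin{proof}[Proof of Theorem \ref{halving}]
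Let $g:=\Delta_{h_1}\cdots\Delta_{h_{k-1}}f$, with $h_1,\dots,h_{k-1}$ independent and uniform. This function is contractive, and \eqref{rec} gives
$$\E N_1(g)=N_k(f),\qquad\E N_2(g)=N_{k+1}(f).$$
Since $k\ge2$, the function $g$ is a derivative. Applying Lemma \ref{sym}(e) in the variable $h_1$, we also get $\E N_2(g^*)=N_{k+1}(f)$. Averaging \eqref{hand1} therefore yields
\begin{equation}\label{step}
2N_{k+1}(f)\le1+\frac1D+\Big(1-\frac1D\Big)N_k(f).
\end{equation}
This rearranges to the stated inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
By \eqref{step}, $N_{k+1}(f)\le\frac12\big(1+\frac1D\big)+\frac12N_k(f)$ for $k\ge2$. Iterating this gives \eqref{thr}. For $k=3$ it reads $N_2(f)\ge2N_3(f)-1-\frac1D$, and the last claim follows from \eqref{u2inv}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{range}]
The condition $b\le(1+a)/2$ is necessary by \eqref{thr}. The condition $b\ge a^2$ is necessary because \eqref{mono} and convexity give
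$$N_3(f)=\E_hN_2(\Delta_hf)\ge\E_hN_1(\Delta_hf)^2\ge N_2(f)^2.$$

Let $K$ be the set of attainable limits. A diagonal argument shows that $K$ is closed. By Lemma \ref{sym}(c), direct sums with suitable multiplicities realise all rational convex combinations of points of $K$. Hence $K$ is convex.

The scalar constant $t\in[0,1]$ has $(N_2,N_3)=(t^4,t^8)$, so $K$ contains the arc $\{(a,a^2):0\le a\le1\}$. The functions $f_j$ given by Theorem \ref{nocollapse} have $N_2(f_j)\to0$ and $N_3(f_j)\ge\frac12$. By \eqref{thr} they also have $N_3(f_j)\to\frac12$. So $K$ contains $(0,\frac12)$. The convex hull of this point and the arc is the whole region $a^2\le b\le(1+a)/2$.
\end{proof}

\section{Dependence on the dimension}\label{sec-dim}

We now prove Theorem \ref{dimension}. For part (1), apply \eqref{hand2} to $g=\Delta_{h_1}\cdots\Delta_{h_{k-1}}f$ and average. This gives $N_{k+1}(f)\le N_k(f)+n/D$ for all $k\ge1$, and the claim follows by iteration.

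For part (2) we replace the long chain of Section \ref{sec-nocollapse} by an ordering with only two layers. Let $\Omega$ be the set of cosets of the given subgroup, so that $|\Omega|=m>D\ge2$. Split $\Omega$ into sets $\Omega_+$ and $\Omega_-$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Let $\pi$ be an irreducible representation of dimension $D$.

Let $W_1,\dots,W_{D^2}\in\U(D)$ be the products of powers of the clock and shift matrices. They satisfy $\tau(W_sW_t^*)=1_{s=t}$. Choose a map $a:\Omega_+\to\{1,\dots,D^2\}$ whose fibres have size at most $\lceil m/D^2\rceil$. Let $f:G\to\U(mD^2)$ be the twisted sum of the functions
$$\Phi_v(x):=\begin{cases}\pi(x)W_{a(v)}\otimes1,&v\in\Omega_+,\\ 1\otimes\pi(x)^*,&v\in\Omega_-.\end{cases}$$
Put $w=hv$. There are three cases to consider.

\emph{Opposite layers.} If $v\in\Omega_-$ and $w\in\Omega_+$, then
$$\Theta_{h,v}(x)=(\pi(h)\otimes1)\,(\pi\otimes\pi)(x)\,(W_{a(w)}\otimes1).$$
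So $N_l(\Theta_{h,v})=1$ for $l\ge2$. Lemma \ref{twisted} then shows that, for every $k\ge3$,
$$N_k(f)\ge\frac{\lfloor m/2\rfloor\lceil m/2\rceil}{m^2}\ge\frac29.$$
If instead $v\in\Omega_+$ and $w\in\Omega_-$, then $\Theta_{h,v}$ is $(\pi\otimes\pi)^*$ up to constant unitaries. The space of invariant vectors of $\pi\otimes\pi$ has dimension at most one. Hence $N_1(\Theta_{h,v})\le D^{-2}$ in both situations.

\emph{Both in $\Omega_+$.} Here
$$\Theta_{h,v}(x)=\pi(h)\pi(x)W_{a(w)}W_{a(v)}^*\pi(x)^*\otimes1.$$
By Schur's lemma its mean is $1_{a(v)=a(w)}\,\pi(h)\otimes1$. So this case contributes at most
$$\frac{\lceil m/D^2\rceil}m\le\frac1m+\frac1{D^2}$$
to $\E_{h,v}N_1(\Theta_{h,v})$.

\emph{Both in $\Omega_-$.} Here $\Theta_{h,v}(x)=1\otimes\pi(x^{-1}h^{-1}x)$, and its mean is the scalar $\tau(\pi(h^{-1}))$. So this case contributes at most $\E_h|\tau(\pi(h))|^2=D^{-2}$.

Adding the three contributions and applying Lemma \ref{twisted} with $l=1$, we obtain
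$$N_2(f)\le\frac1m+\frac3{D^2}\le\frac3D.$$
This completes the proof of Theorem \ref{dimension}.

\end{document}
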